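\documentclass[reqno, 11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage[text={33pc,605pt},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\om}{\omega}
\newcommand{\md}{\mathrm d}
\newcommand{\prob}{\mathbb P}
\newcommand{\mean}{\mathbb E}
\newcommand{\Prob}{\mathrm P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ldef}{\mathrel{\mathop:}=}

\begin{document}

\title[A short proof of the local CLT for the dynamic RCM]
{A short proof of the quenched local limit theorem for the dynamic random conductance model}
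\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random conductance model, local limit theorem, heat kernel, maximal inequality}

\begin{abstract}
  We give a short proof of the quenched local limit theorem of Andres, Chiarini and Slowik for random walks on $\bbZ^d$ among space-time ergodic degenerate conductances, under the original moment condition. The theorem is deduced from the central limit theorem by a single energy estimate for the difference between the heat kernel and its Gaussian limit. No H\"older estimate, Harnack inequality or prior heat kernel bound is needed, and the convergence is uniform on the whole lattice.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A central limit theorem describes the probability of finding a random walk in a macroscopic box, and a local limit theorem describes the probability of finding it at one site. In the random conductance model (RCM) the first can hold while the second fails, because of traps \cite{BBHK08}. For conductances that are ergodic in space and time and satisfy a moment condition, the quenched invariance principle was proven in \cite{ACDS18}. Andres, Chiarini and Slowik \cite{ACS21} upgraded it to a local limit theorem by developing a large-scale H\"older regularity theory for the heat equation with degenerate time-dependent weights.

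The purpose of this note is to show that the upgrade can be made without such a theory. We start from the same invariance principle. Apart from it, we use only the ergodic theorem and the $\ell^1$-Sobolev inequality on $\bbZ^d$.

\subsection{Setting and main result}\label{sec:setting}

Let $d\geq 2$ and let $E_d$ be the set of non-oriented nearest neighbour edges of $\bbZ^d$. We write $x\sim y$ for neighbours and $|\cdot|$ for the maximum norm. An environment is a measurable map $t\mapsto\om_t$ from $\bbR$ to $(0,\infty)^{E_d}$. The set $\Omega$ of environments carries a $\sigma$-algebra $\cF$, a probability measure $\prob$ with expectation $\mean$, and the shifts $(\tau_{s,z}\om)_t(e)\ldef\om_{t+s}(e+z)$ for $(s,z)\in\bbR\times\bbZ^d$.

\begin{assumption}\label{ass:P}
  The measure $\prob$ is invariant and ergodic under the group $(\tau_{s,z})$, and $(\om,s,z)\mapsto\ind_A(\tau_{s,z}\om)$ is jointly measurable for each $A\in\cF$.
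\end{assumption}

\begin{assumption}\label{ass:moment}
  For all $e\in E_d$ and $t\in\bbR$ we have $\om_t(e)\in L^p(\prob)$ and $1/\om_t(e)\in L^q(\prob)$, where $p,q\in(1,\infty]$ are such that
  \begin{align}\label{eq:pq}
    \frac1{p-1}+\frac1{(p-1)q}+\frac1q \;<\; \frac2d .
  \end{align}
\end{assumption}

The left-hand side of \eqref{eq:pq} equals $(1/p+1/q)/(1-1/p)$. Hence \eqref{eq:pq} is equivalent to
\begin{align}\label{eq:alpha}
  \alpha \;\ldef\; \frac{1}{2(d+2)}\Big(2-\frac{d+2}{p}-\frac dq\Big) \;>\; 0 .
\end{align}
As the inequality is strict, we may and will take $p$ and $q$ finite.

Given $\om$, let $X$ be the variable speed random walk, which at time $t$ crosses each adjacent edge $e$ at rate $\om_t(e)$. Its generator is
\begin{align*}
  \cL^\om_t h(x) \;=\; \sum_{y\sim x}\om_t(\{x,y\})\,\big(h(y)-h(x)\big).
\end{align*}
We denote by $\Prob^\om_{0,0}$ its law when started from the origin at time zero, and by $p^\om(0,0;t,x)\ldef\Prob^\om_{0,0}[X_t=x]$ its heat kernel. The following is \cite[Theorem~1.7 and Remark~1.6]{ACDS18}.

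\begin{theorem}[QFCLT \cite{ACDS18}]\label{thm:ip}
  Under Assumptions~\ref{ass:P} and~\ref{ass:moment} there is a deterministic non-degenerate matrix $\Sigma^2$ such that, for $\prob$-a.e.\ $\om$, the law of $(n^{-1}X_{n^2t})_{t\geq0}$ under $\Prob^\om_{0,0}$ converges as $n\to\infty$ to that of a Brownian motion with covariance $\Sigma^2$.
\end{theorem}

For $t>0$ the limit has the density
\begin{align*}
  k_t(x) \;\ldef\; \big((2\pi t)^d\det\Sigma^2\big)^{-1/2}
  \exp\big(-x\cdot(\Sigma^2)^{-1}x/2t\big).
\end{align*}

\begin{theorem}[Quenched local CLT]\label{thm:main}
  Under Assumptions~\ref{ass:P} and~\ref{ass:moment}, for $\prob$-a.e.\ $\om$,
  \begin{align}\label{eq:main}
    \lim_{r\to\infty}\; r^d
    \sup_{\substack{t>0,\ x\in\bbZ^d\\ \sqrt t\,\vee\,|x|\,\geq\, r}}
    \big|p^\om(0,0;t,x)-k_t(x)\big| \;=\; 0 .
  \end{align}
  In particular, for every $T>0$,
  \begin{align}\label{eq:lclt}
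    \lim_{n\to\infty}\;\sup_{x\in\bbR^d}\;\sup_{t\geq T}\;
    \big|n^d\,p^\om(0,0;n^2t,\lfloor nx\rfloor)-k_t(x)\big| \;=\; 0 .
  \end{align}
\end{theorem}

The main result of \cite{ACS21}, Theorem~1.4 there, is \eqref{eq:lclt} with $x$ and $t$ restricted to compact sets. It was preceded by a result for uniformly elliptic mixing environments \cite{An14}. For static conductances, local limit theorems are known on percolation clusters \cite{BH09}, in ergodic environments under moment conditions \cite{ADS16,AT21,BS22}, and for walks with long jumps \cite{CKW24}; see the survey \cite{An25}. These works follow the scheme of \cite{BH09,CH08}, in which the central limit theorem is combined with a bound on the oscillation of the heat kernel. We are not aware of an earlier proof of the theorem of \cite{ACS21} that avoids such a bound.

\subsection{The method}

The proof in \cite{ACS21} begins with a De~Giorgi iteration over shrinking cylinders. A second iteration yields an on-diagonal bound. Logarithmic energy estimates and two level set lemmas then lead to an oscillation inequality, which is iterated in turn and combined with a uniform ergodic theorem and a covering argument. We replace these steps by two observations.

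First, the limit $k$ is smooth away from the space-time origin, so no regularity has to be proven for the heat kernel itself. We work with the difference $f$ of the two rescaled kernels, which is a solution of the heat equation minus a Lipschitz function. If $|f|\leq1$ near a compact set $K$, the part of $f$ lying above a translate of $\operatorname{dist}(\cdot,K)$ has compact support and can serve as a test function, with no cut-off. The resulting energy estimate shows that $f$ is uniformly small on $K$ as soon as its local averages are small (Theorem~\ref{thm:max}). Smallness of these averages is what the central limit theorem provides.

Second, the bound $|f|\leq1$ can be obtained by normalisation. Let $\Delta(r)$ be the supremum in \eqref{eq:main}, which is trivially finite. Dividing the rescaled difference by $1+n^d\Delta(n)$, we obtain
\begin{align*}
  \Delta(6n) \;\leq\; o(1)\,\big(n^{-d}+\Delta(n)\big).
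\end{align*}
This gives the on-diagonal bound and the local limit theorem at the same time.

The analytic tools are classical. Level set truncation goes back to De~Giorgi \cite{dG57} and Stampacchia \cite{St65}, and the parabolic interpolation we use is of the type found in \cite{LSU68}. The differential inequality that replaces iteration over levels is the one of Hartman and Stampacchia \cite{HS66} and of Ladyzhenskaya and Ural'tseva \cite[Chapter~2, Lemma~5.1]{LU68}. Truncating above a Lipschitz barrier instead of multiplying by a cut-off is a device of Caffarelli, Chan and Vasseur \cite{CCV11}. Passing from averaged to uniform smallness by a maximal inequality is also how the corrector is controlled in \cite{ADS15,ACDS18}. Our contribution is to apply these ideas to $p^\om-k$ and to close the estimate by the recursion above. The argument does not yield the H\"older estimate or the weak Harnack inequality of \cite{ACS21}, and we do not treat the random graphs also considered there.

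\subsection{Structure of the paper}

Section~\ref{sec:max} is deterministic and contains the maximal inequality. Theorem~\ref{thm:main} is proven in Section~\ref{sec:lclt}. For completeness, the forward equation is checked in Appendix~\ref{sec:forward}.

\section{A maximal inequality in terms of local averages}\label{sec:max}

\subsection{Setting and notation}

Fix $n\in\bbN$ and let $V\ldef n^{-1}\bbZ^d$. The nearest neighbour edges $e=\{e^-,e^+\}$ of $V$ carry weights $a_t(e)\in(0,\infty)$, measurable in $t\in\bbR$. For $h\colon V\to\bbR$ set
\begin{gather*}
  \nabla h(e)\ldef n\,\big(h(e^+)-h(e^-)\big),
  \qquad
  L_th(x)\ldef n^2\sum_{y\sim x}a_t(\{x,y\})\,\big(h(y)-h(x)\big),
  \\
  \mu_t(x)\ldef\sum_{e\ni x}a_t(e),
  \qquad
  \nu_t(x)\ldef\sum_{e\ni x}\frac1{a_t(e)} .
\end{gather*}
We give mass $n^{-d}$ to every vertex and every edge, and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_r$ for the corresponding scalar products and norms. If $h$ has finite support, then $\langle h,L_tv\rangle=-\langle a_t\nabla h,\nabla v\rangle$ for every $v\colon V\to\bbR$, and
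\begin{align}\label{eq:sobolev}
  \|h\|_{d/(d-1)} \;\leq\; c(d)\,\|\nabla h\|_1 .
\end{align}
This is the usual $\ell^1$-Sobolev inequality on $\bbZ^d$ (see e.g.\ \cite[Section~4]{Wo00}), which is invariant under our scaling.

The symbol $\int$ without a differential denotes integration in time and over vertices or edges, with respect to $\md t$ and these masses. Integrals, suprema and inequalities over a set $D\subset\bbR^{1+d}$ refer to $D\cap(\bbR\times V)$, and $|D|\ldef\int_D1$. A function $v\colon\bbR\times V\to\bbR$ is \emph{caloric} in an open set $D$ if, for each $x\in V$, the map $t\mapsto v_t(x)$ is locally absolutely continuous on $\{t:(t,x)\in D\}$ and satisfies $\partial_tv_t(x)=L_tv_t(x)$ a.e.\ on that set. For $\delta\in(0,1]$ we define local averages by
\begin{align*}
  f^\delta(t,x) \;\ldef\; \frac1{\#C_\delta}\sum_{y\in C_\delta}f(t,x+y),
  \qquad C_\delta\ldef(-\delta,0]^d\cap V .
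\end{align*}
Finally, fix a non-empty compact set $K\subset\bbR^{1+d}$. Let $b$ be the distance to $K$ in the maximum norm of $\bbR^{1+d}$, and put $K_r\ldef\{b<r\}$.

\subsection{Maximal inequality}

\begin{theorem}\label{thm:max}
  Let $p,q\in(1,\infty)$ satisfy \eqref{eq:alpha}, set $\gamma\ldef\alpha/(1+\alpha)$, and suppose that
  \begin{align}\label{eq:weights}
    \int_{K_5}\big(1+\mu^p+\nu^q\big) \;\leq\; \Lambda .
  \end{align}
  Let $f=v-g$, where $v$ is caloric in $K_5$ and $g$ is $\Lambda$-Lipschitz on $K_5$, and assume that $|f|\leq1$ on $K_5$. Then there is $c=c(d,p,q,\Lambda)<\infty$ such that, for all $\delta\in(0,1]$,
  \begin{align*}
    \sup_K|f| \;\leq\; c\,\Big(\delta+\int_{K_1}|f^\delta|\Big)^{\gamma}.
  \end{align*}
\end{theorem}

In the rest of this section the hypotheses of the theorem are in force, and $c$ denotes positive constants depending only on $d,p,q,\Lambda$. For $\lambda\geq-3$ define
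\begin{align*}
  w^\lambda \;\ldef\; (f-b-\lambda)_+\,\ind_{K_5},
  \qquad
  A_\lambda \;\ldef\; \{w^\lambda>0\}.
\end{align*}
Since $|f|\leq1$ on $K_5$, we have $0\leq w^\lambda\leq4$ and $A_\lambda\subset K_4$. Moreover,
\begin{align}\label{eq:levels}
  w^0\leq|f|\,\ind_{K_1},
  \qquad\text{and}\qquad
  w^{-3}=f-b+3\quad\text{on }K_2 .
\end{align}
The following lemma contains the only use of the equation.

\begin{lemma}\label{lem:energy}
  For every $\lambda\geq-3$,
  \begin{align}\label{eq:two}
    \int|\nabla w^\lambda| \;\leq\; c\,|A_\lambda|^{1-\frac1{2p}-\frac1{2q}}
    \qquad\text{and}\qquad
    \int w^\lambda \;\leq\; c\,|A_\lambda|^{1+\alpha}.
  \end{align}
\end{lemma}

\begin{proof}
  Write $w=w^\lambda$, $A=A_\lambda$ and $\psi\ldef g+b+\lambda$. On $K_5$ the function $\psi$ is $(\Lambda+1)$-Lipschitz and $w=(v-\psi)_+$. As $w$ vanishes outside $K_4$, each map $t\mapsto w_t(x)$ is absolutely continuous with compact support, and only finitely many of them are non-zero. Thus, for a.e.\ $t$,
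  \begin{align*}
    \tfrac12\,\partial_t\|w_t\|_2^2
    \;=\;\langle w_t,L_tv_t-\partial_t\psi_t\rangle
    \;=\;-\langle a_t\nabla w_t,\nabla v_t\rangle-\langle w_t,\partial_t\psi_t\rangle .
  \end{align*}
  The gradient $\nabla w_t$ vanishes except on edges with an endpoint in $A_t\ldef\{x:w_t(x)>0\}$. At time $t$ both endpoints of such an edge lie in $K_5$, because $1/n\leq1$. Since $(r_+-s_+)(r-s)\geq(r_+-s_+)^2$ for all $r,s\in\bbR$, we have on these edges
  \begin{align*}
    \nabla w\,\nabla v
    \;\geq\;|\nabla w|^2+\nabla w\,\nabla\psi
    \;\geq\;\tfrac12|\nabla w|^2-\tfrac12(\Lambda+1)^2 .
  \end{align*}
  Using also $|w\,\partial_t\psi|\leq4(\Lambda+1)\ind_A$, we get
  \begin{align*}
    \partial_t\|w_t\|_2^2+\langle a_t\nabla w_t,\nabla w_t\rangle
    \;\leq\;c\,\langle1+\mu_t,\ind_{A_t}\rangle .
  \end{align*}
  We integrate in time and apply H\"older's inequality with \eqref{eq:weights} to obtain
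  \begin{align}\label{eq:energy}
    \sup_t\|w_t\|_2^2+\int a\,|\nabla w|^2
    \;\leq\;c\int_A(1+\mu)
    \;\leq\;c\,|A|^{1-\frac1p}.
  \end{align}
  By the Cauchy--Schwarz inequality, $\big(\int|\nabla w|\big)^2\leq\int a|\nabla w|^2\cdot\int_A\nu$. Together with \eqref{eq:energy} and $\int_A\nu\leq c\,|A|^{1-1/q}$, this is the first bound in \eqref{eq:two}.

  Next, H\"older's inequality gives $\|w_t^{1+2/d}\|_1\leq\|w_t\|_2^{2/d}\,\|w_t\|_{d/(d-1)}$. Hence, by \eqref{eq:sobolev}, \eqref{eq:energy} and the first bound,
  \begin{align*}
    \int w^{1+\frac2d}
    \;\leq\;c\,\sup_t\|w_t\|_2^{2/d}\int|\nabla w|
    \;\leq\;c\,|A|^{\frac1d(1-\frac1p)+1-\frac1{2p}-\frac1{2q}}
    \;=\;c\,|A|^{1+\frac{d+2}d\alpha}.
  \end{align*}
  The second bound follows from $\int w\leq|A|^{2/(d+2)}\big(\int w^{1+2/d}\big)^{d/(d+2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
  We first bound $\sup_K|f|$ in terms of $\int_{K_1}|f|$, and then replace $f$ by $f^\delta$ in this integral.

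  \textsc{Step~1.} For $\lambda\geq0$ let $\Phi(\lambda)\ldef\int w^\lambda=\int_\lambda^\infty|A_s|\,\md s$. This function is Lipschitz, and by the second bound in \eqref{eq:two},
  \begin{align*}
    -\Phi'(\lambda)\;=\;|A_\lambda|\;\geq\;c^{-1}\,\Phi(\lambda)^{1-\gamma}
    \qquad\text{for a.e.\ }\lambda\geq0 .
  \end{align*}
  If $0\leq\lambda<\sup_Kf$, then $w^\lambda$ is positive at some point, so $\Phi(\lambda)>0$ by continuity in time. On this range of $\lambda$ we therefore have $(\Phi^\gamma)'\leq-\gamma/c$ a.e., which forces $\sup_Kf\leq c\,\Phi(0)^\gamma$. The same argument applies to $-f$. In view of \eqref{eq:levels},
  \begin{align}\label{eq:L1}
    \sup_K|f|\;\leq\;c\,\Big(\int_{K_1}|f|\Big)^\gamma .
  \end{align}

  \textsc{Step~2.} By \eqref{eq:levels}, $|\nabla f|\leq|\nabla w^{-3}|+1$ on the set of pairs $(t,e)$ with $(t,e^\pm)\in K_2$. Since $|K_5|\leq\Lambda$, the first bound in \eqref{eq:two} shows that the integral of $|\nabla f|$ over this set is at most $c$. Given $y\in C_\delta$, choose a nearest neighbour path $0=y_0,\dots,y_\ell=y$ in $C_\delta$ with $\ell\leq d\delta n$. If $(t,x)\in K_1$, then all points $(t,x+y_i)$ lie in $K_2$. Thus
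  \begin{align*}
    \int_{K_1}\big|f(t,x+y)-f(t,x)\big|
    \;\leq\;\sum_{i=1}^\ell\int_{K_1}\big|f(t,x+y_i)-f(t,x+y_{i-1})\big|
    \;\leq\;\frac{c\,\ell}n\;\leq\;c\,\delta .
  \end{align*}
  Averaging over $y$ gives $\int_{K_1}|f-f^\delta|\leq c\,\delta$, and the claim follows from \eqref{eq:L1}.
\end{proof}

\section{Proof of the local CLT}\label{sec:lclt}

Set $\mu^\om_t(x)\ldef\sum_{e\ni x}\om_t(e)$ and $\nu^\om_t(x)\ldef\sum_{e\ni x}1/\om_t(e)$ for $x\in\bbZ^d$. By the multiparameter ergodic theorem \cite[Section~6.2]{Kr85}, for any $\varphi\in L^1(\prob)$ the averages of $\varphi\circ\tau_{t,x}$ over the increasing boxes $\{|t|\leq n^2,\,|x|\leq n\}$ converge $\prob$-a.s.\ to a finite limit. Assumption~\ref{ass:moment} therefore implies that, $\prob$-a.s.,
\begin{align}\label{eq:ergodic}
  \sup_{n\in\bbN}\;\frac1{n^{d+2}}\int_{-n^2}^{n^2}\,\sum_{|x|\leq n}
  \big(1+\mu^\om_t(x)^p+\nu^\om_t(x)^q\big)\,\md t\;<\;\infty .
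\end{align}
From now on we fix an environment for which \eqref{eq:ergodic} and the conclusion of Theorem~\ref{thm:ip} hold.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $u(t,x)\ldef p^\om(0,0;t,x)$ for $t\geq0$ and $k(t,x)\ldef k_t(x)$ for $t>0$, and extend both functions by zero to all other times. Then $k$ is smooth on $\bbR^{1+d}\setminus\{0\}$ and satisfies $r^dk(r^2t,rx)=k(t,x)$ for $r>0$. Put $\rho(t,x)\ldef|t|^{1/2}\vee|x|$ and, for $r>0$,
  \begin{align*}
    \Delta(r)\;\ldef\;\sup\big\{|u-k|(t,x):(t,x)\in\bbR\times\bbZ^d,\ \rho(t,x)\geq r\big\}.
  \end{align*}
  The function $\Delta$ is non-increasing. It is finite, since $u\leq1$ and, by scaling, $k$ is bounded on $\{\rho\geq r\}$. We will show that $r^d\Delta(r)\to0$.

  \textsc{Step~1.} Choose $K\ldef\{6\leq\rho\leq12\}$, so that $K_5\subset\{1\leq\rho\leq17\}$. For $n\in\bbN$ consider on $n^{-1}\bbZ^d$ the weights $a_t(e)\ldef\om_{n^2t}(ne)$ and the functions
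  \begin{align*}
    v_n(t,x)\ldef n^du(n^2t,nx),
    \qquad
    f_n\ldef\frac{v_n-k}{1+n^d\Delta(n)} .
  \end{align*}
  We check the hypotheses of Theorem~\ref{thm:max} for $f_n$. By Lemma~\ref{lem:forward}, $v_n$ is caloric in $\bbR^{1+d}\setminus\{0\}$. The function $k$ is Lipschitz on $K_5$, and the denominator of $f_n$ is at least one. By the scaling of $k$ and the definition of $\Delta$, we have $|f_n|\leq1$ on $K_5$. Finally, \eqref{eq:weights} follows from \eqref{eq:ergodic} at scale $17n$. So the theorem applies, with $\Lambda$ independent of $n$.

  Fix $\delta\in(0,1]$. For $t>0$,
  \begin{align*}
    v_n^\delta(t,x)\;=\;\frac{n^d}{\#C_\delta}\;
    \Prob^\om_{0,0}\big[n^{-1}X_{n^2t}\in x+(-\delta,0]^d\big].
  \end{align*}
  Weak convergence to a Gaussian law implies uniform convergence of the distribution functions, and $n^{-d}\,\#C_\delta\to\delta^d$. Hence, by Theorem~\ref{thm:ip}, $v_n^\delta(t,x)$ differs from the mean of $k_t$ over $x+(-\delta,0]^d$ by a term that tends to zero uniformly in $x$. The same is true of the Riemann sum $k^\delta(t,x)$. Thus $\sup_x|f_n^\delta(t,x)|\to0$ for each $t>0$, while $f_n^\delta=0$ for $t<0$. As $|f_n^\delta|\leq1$ on the bounded set $K_1$, dominated convergence in $t$ gives $\int_{K_1}|f_n^\delta|\to0$. Letting first $n\to\infty$ and then $\delta\to0$ in Theorem~\ref{thm:max}, we conclude that
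  \begin{align*}
    \varepsilon_n\;\ldef\;\sup_K|f_n|\;\longrightarrow\;0 .
  \end{align*}

  \textsc{Step~2.} Undoing the scaling, for every $m\in\bbN$ we have
  \begin{align*}
    |u-k|\;\leq\;\varepsilon_m\,\big(m^{-d}+\Delta(m)\big)
    \qquad\text{on }\{6m\leq\rho\leq12m\}\cap(\bbR\times\bbZ^d).
  \end{align*}
  These shells, for $m\geq n$, cover $\{\rho\geq6n\}$. Since $\Delta$ is non-increasing,
  \begin{align*}
    \Delta(6n)\;\leq\;\Big(\sup_{m\geq n}\varepsilon_m\Big)\big(n^{-d}+\Delta(n)\big).
  \end{align*}
  Taking $n=6^j$, we see that the finite numbers $s_j\ldef6^{jd}\Delta(6^j)$ satisfy
  \begin{align*}
    s_{j+1}\;\leq\;\theta_j\,(1+s_j)\qquad\text{with }\theta_j\to0 .
  \end{align*}
  Eventually $\theta_j\leq1/2$, so $(s_j)$ is bounded, and then the same inequality shows that $s_j\to0$. Since $r^d\Delta(r)\leq6^ds_j$ for $6^j\leq r<6^{j+1}$, this proves \eqref{eq:main}.

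  Finally, for $t\geq T$ and $x\in\bbR^d$,
  \begin{align*}
    \big|n^du(n^2t,\lfloor nx\rfloor)-k_t(x)\big|
    \;\leq\;n^d\Delta\big(n\sqrt T\big)+\big|k_t(\lfloor nx\rfloor/n)-k_t(x)\big| .
  \end{align*}
  The spatial gradient of $k$ is bounded on $[T,\infty)\times\bbR^d$, so \eqref{eq:lclt} follows.
\end{proof}

\begin{remark}
  The proof shows that \eqref{eq:main} holds in every deterministic environment that satisfies \eqref{eq:ergodic} with exponents as in \eqref{eq:alpha}, and in which $n^{-1}X_{n^2t}$ converges in law to $k_t(x)\,\md x$ for each $t>0$. Tightness in path space is not used.
\end{remark}

\appendix
\section{The forward equation}\label{sec:forward}

The following standard fact is also proven, by time reversal, in \cite[Appendix~B]{ACS21}. We use the decomposition at the last jump. Note that \eqref{eq:ergodic} makes all conductances locally integrable in time.

\begin{lemma}\label{lem:forward}
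  Let $t\mapsto\om_t(e)$ be locally integrable for every edge $e$. For each $y\in\bbZ^d$, the function $u(t,y)=p^\om(0,0;t,y)$ is locally absolutely continuous in $t\in[0,\infty)$, and $\partial_tu=\cL^\om_tu$ for a.e.\ $t$. If $y\neq0$, its extension by zero to $t<0$ has the same properties on $\bbR$.
\end{lemma}

\begin{proof}
  Let $0=J_0<J_1<\cdots$ be the jump times of $X$, let $Y_m\ldef X_{J_m}$, and set $H(s,t,y)\ldef\exp\big(-\int_s^t\mu^\om_r(y)\,\md r\big)$. By the construction of the walk (see \cite[Section~4]{ACDS18}), given the path up to time $J_m$, the next jump occurs in $\md s$, $s>J_m$, and leads to $y\sim Y_m$ with probability $H(J_m,s,Y_m)\,\om_s(\{Y_m,y\})\,\md s$. The factor $H(J_m,s,Y_m)$ is the conditional probability that $J_{m+1}>s$. Therefore
  \begin{align*}
    \Prob^\om_{0,0}\big[J_{m+1}\in\md s,\,Y_{m+1}=y\big]
    \;=\;\sum_{x\sim y}\Prob^\om_{0,0}\big[J_m\leq s<J_{m+1},\,Y_m=x\big]\,\om_s(\{x,y\})\,\md s .
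  \end{align*}
  After such a jump the walk stays at $y$ until time $t\geq s$ with probability $H(s,t,y)$. Summing over $m$ and adding the event that there is no jump, we find
  \begin{align*}
    u(t,y)\;=\;\ind_{\{y=0\}}\,H(0,t,y)
    +\int_0^tH(s,t,y)\sum_{x\sim y}\om_s(\{x,y\})\,u(s,x)\,\md s .
  \end{align*}
  Since $H(s,t,y)=H(0,t,y)/H(0,s,y)$ and $u\leq1$, the right-hand side is locally absolutely continuous in $t$. Its derivative is
  \begin{align*}
    \sum_{x\sim y}\om_t(\{x,y\})\,u(t,x)-\mu^\om_t(y)\,u(t,y)\;=\;\cL^\om_tu(t,y)
  \end{align*}
  for a.e.\ $t$. The last assertion holds because $u(0,y)=0$ for $y\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An14}
S.~Andres.
Invariance principle for the random conductance model with dynamic bounded conductances.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50:352--374, 2014.

\bibitem{An25}
S.~Andres.
Homogenization theory of random walks in degenerate random environment.
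arXiv:2504.06690, 2025.

\bibitem{ACDS18}
S.~Andres, A.~Chiarini, J.-D. Deuschel, and M.~Slowik.
Quenched invariance principle for random walks with time-dependent ergodic degenerate weights.
\emph{Ann. Probab.}, 46:302--336, 2018.

\bibitem{ACS21}
S.~Andres, A.~Chiarini, and M.~Slowik.
Quenched local limit theorem for random walks among time-dependent ergodic degenerate weights.
\emph{Probab. Theory Related Fields}, 179:1145--1181, 2021. arXiv:2001.10740.

\bibitem{ADS15}
S.~Andres, J.-D. Deuschel, and M.~Slowik.
Invariance principle for the random conductance model in a degenerate ergodic environment.
\emph{Ann. Probab.}, 43:1866--1891, 2015.

\bibitem{ADS16}
S.~Andres, J.-D. Deuschel, and M.~Slowik.
Harnack inequalities on weighted graphs and some applications to the random conductance model.
\emph{Probab. Theory Related Fields}, 164:931--977, 2016.

\bibitem{AT21}
S.~Andres and P.~A. Taylor.
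Local limit theorems for the random conductance model and applications to the Ginzburg--Landau $\nabla\phi$ interface model.
\emph{J. Stat. Phys.}, 182, Paper No.~35, 2021.

\bibitem{BH09}
M.~T. Barlow and B.~M. Hambly.
Parabolic Harnack inequality and local limit theorem for percolation clusters.
\emph{Electron. J. Probab.}, 14:1--27, 2009.

\bibitem{BS22}
P.~Bella and M.~Sch\"affner.
Non-uniformly parabolic equations and applications to the random conductance model.
\emph{Probab. Theory Related Fields}, 182:353--397, 2022.

\bibitem{BBHK08}
N.~Berger, M.~Biskup, C.~E. Hoffman, and G.~Kozma.
Anomalous heat-kernel decay for random walk among bounded random conductances.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44:374--392, 2008.

\bibitem{CCV11}
L.~Caffarelli, C.~H. Chan, and A.~Vasseur.
Regularity theory for parabolic nonlinear integral operators.
\emph{J. Amer. Math. Soc.}, 24:849--869, 2011.

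\bibitem{CKW24}
X.~Chen, T.~Kumagai, and J.~Wang.
Quenched local limit theorem for random conductance models with long-range jumps.
arXiv:2402.07212, 2024.

\bibitem{CH08}
D.~A. Croydon and B.~M. Hambly.
Local limit theorems for sequences of simple random walks on graphs.
\emph{Potential Anal.}, 29:351--389, 2008.

\bibitem{dG57}
E.~De~Giorgi.
Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari.
\emph{Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3)}, 3:25--43, 1957.

\bibitem{HS66}
P.~Hartman and G.~Stampacchia.
On some non-linear elliptic differential-functional equations.
\emph{Acta Math.}, 115:271--310, 1966.

\bibitem{Kr85}
U.~Krengel.
\emph{Ergodic Theorems}.
Walter de Gruyter, Berlin, 1985.

\bibitem{LSU68}
O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva.
\emph{Linear and Quasi-linear Equations of Parabolic Type}.
American Mathematical Society, Providence, 1968.

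\bibitem{LU68}
O.~A. Ladyzhenskaya and N.~N. Ural'tseva.
\emph{Linear and Quasilinear Elliptic Equations}.
Academic Press, New York, 1968.

\bibitem{St65}
G.~Stampacchia.
Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus.
\emph{Ann. Inst. Fourier}, 15:189--258, 1965.

\bibitem{Wo00}
W.~Woess.
\emph{Random Walks on Infinite Graphs and Groups}.
Cambridge University Press, Cambridge, 2000.

\end{thebibliography}

\end{document}
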